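\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{claim}{Claim}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\classS}{\mathcal{S}}
\newcommand{\acyl}{\operatorname{area}_{\mathrm{cyl}}}
\newcommand{\id}{\operatorname{id}}

\title[The area property and invariance of order]{An elementary proof that the area property\\ implies invariance of order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Epstein and Rempe-Gillen showed that the order of a finite-type entire function with the \emph{area property} is invariant under topological equivalence. We give a short proof, whose analytic part consists of measuring the images of circles under a map and its inverse. One inequality replaces both the Teichm\"uller--Wittich Theorem and the area distortion theorem for quasiconformal maps.

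We also give an explicit function of finite order, with at most two singular values, for which the area property fails.
\end{abstract}
\maketitle

\section{Introduction}

The growth of an entire function $f$ is measured by its \emph{order}
\[
 \rho(f)=\limsup_{z\to\infty}\frac{\log_+\log_+|f(z)|}{\log|z|}\in[0,\infty].
\]
Its \emph{singular set} $S(f)$ is the complement of the largest open set over which $f$ is a covering map. The transcendental entire functions for which this set is finite form the \emph{Speiser class} $\classS$.

\begin{defn}[Topological equivalence]
We call entire functions $f$ and $g$ \emph{topologically equivalent} when $\psi\circ f=g\circ\phi$ for some orientation-preserving homeomorphisms $\phi,\psi$ of $\C$. These maps are said to \emph{witness} the equivalence.
\end{defn}

Epstein asked whether equivalent functions in $\classS$ must have the same order. Bishop \cite{Bishop} showed that they need not. This note concerns the geometric condition under which they do.

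\subsection*{The area property}
Write $\acyl$ for area in the \emph{cylindrical metric} $|dz|/|z|$, and $\D$ for the unit disc.

\begin{defn}[The area property]
An entire function $f$ has the \emph{area property} if $\acyl(f^{-1}(K)\setminus\D)<\infty$ whenever $K\subset\C\setminus S(f)$ is compact.
\end{defn}

Our main purpose is to give a simple proof of the following theorem of Epstein and Rempe-Gillen \cite[Theorem~1.4 and Proposition~4.1]{ER}.

\begin{thm}[The area property implies invariance of order]\label{thm:main}
Let $f\in\classS$ have the area property, and let $g$ be topologically equivalent to $f$. Then $\rho(g)=\rho(f)$, and $g$ has the area property too.
\end{thm}

The same authors show that a function of finite order with bounded singular set can fail the area property, even for a set $K$ in the unbounded component of $\C\setminus S(f)$ \cite[Theorem~1.8]{ER}. The next theorem gives such a function by a formula, and in the smaller class $\classS$.

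\begin{thm}[An explicit counterexample]\label{thm:example}
Let $p_n(x)=2x^{2n^2}-1$. The locally uniform limit
\[
 f(z)=\lim_{n\to\infty}(p_1\circ\dots\circ p_n)\Bigl(1+\frac{z}{4^n(n!)^2}\Bigr)
\]
exists and is transcendental. It satisfies $|f(z)|\le e^{|z|}$ and $S(f)\subset\{-1,1\}$, and $\acyl(f^{-1}(K)\setminus\D)=\infty$ for $K=\{1/8\le|w-1|\le1\}$.
\end{thm}

\subsection*{Earlier work}
The proof of Theorem~\ref{thm:main} in \cite{ER} begins with a topological step, essentially due to Eremenko and Lyubich \cite[Section~3]{EL}, which makes $\psi$ conformal near the singular values. We keep this step and include its proof. The analysis is then supplied by two substantial theorems.

Equality of the orders comes from the Teichm\"uller--Wittich Theorem \cite{Teich,Wittich}. Teichm\"uller's proof of that theorem rests on extremal ring domains and his \emph{Modulsatz}; see \cite{ABP} and \cite[Chapter~V, \S6]{LV}. Shishikura's simplified proof \cite{Shi} uses the variation of cross-ratios and the hyperbolic metric of the thrice-punctured sphere. The area property of $g$ comes from area distortion estimates of Gehring--Reich and Astala \cite{GR,Astala}, applied at each dyadic scale.

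Here both conclusions are read off from the single inequality \eqref{eq:key}, which needs only calculus. Its proof is a form of the length-area method of Gr\"otzsch and Ahlfors. The simplification comes from observing that the length estimates for $\phi$ and for $\phi^{-1}$ bound \emph{the same integral}. This gives upper and lower bounds for $|\phi(z)|$ at once, with no separate estimate of how round the image of a circle is. We obtain $|\phi(z)|\asymp|z|$ rather than convergence of $|\phi(z)/z|$, but convergence is not needed for Theorem~\ref{thm:main}.

The counterexample in \cite{ER} relies on a tract construction and approximation theorems from \cite{RG}. Bishop's function \cite{Bishop}, which has three singular values and is built by quasiconformal methods, is another counterexample. From \cite{ER} we borrow the idea of collecting a slowly divergent series of areas from successive scales. Our formula imitates the classical construction of Poincar\'e functions, with a polynomial that changes at each step; compare \cite{Kojima}.

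\subsection*{Structure of the article}
Section~\ref{sec:ineq} proves the inequality, and Section~\ref{sec:order} deduces Theorem~\ref{thm:main}. Section~\ref{sec:example}, which is independent of these, proves Theorem~\ref{thm:example}. We close with two comments in Section~\ref{sec:comments}.

\subsection*{Basic notation}
We put $dA=dx\,dy/|z|^2$, and write $u\asymp v$ if $u/v$ lies between two positive constants.

For Theorem~\ref{thm:main}, the reader may take ``quasiconformal map'' to mean ``orientation-preserving diffeomorphism of $\C$ with bounded dilatation''. The arguments apply equally to general quasiconformal maps. Indeed, we use only that such a map and its inverse are differentiable with positive Jacobian almost everywhere, are absolutely continuous on almost every circle centred at $0$, and obey the change of variables formula \cite[Chapter~IV]{LV}.

\section{A length-area inequality}\label{sec:ineq}

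Let $\phi\colon\C\to\C$ be quasiconformal with $\phi(0)=0$. In this section, all lengths and areas are cylindrical, in both domain and range. Let $a(z)\ge b(z)>0$ be the largest and smallest factors by which the derivative of $\phi$ at $z$ stretches a tangent vector. The dilatation of $\phi$ is $D=a/b$, its Jacobian is $J=ab$, and
\begin{equation}\label{eq:square}
 D+J-2a=D(1-b)^2 .
\end{equation}

\begin{prop}[Distortion of modulus and area]\label{prop:key}
Let $I(r)=\int_{1<|z|<r}(D-1)\,dA$.
\begin{enumerate}
\item[(a)] There is a constant $C$ such that, for all large $z$,
\[
 \bigl|\log|\phi(z)|-\log|z|\bigr|\le \frac{I(e^{2\pi}|z|)}{2\pi}+C .
\]
\item[(b)] If $I$ is bounded and $E\subset\C\setminus\D$ has finite area, then so does $\phi(E)$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $c>0$ so that both $\phi$ and $\phi^{-1}$ map $\C\setminus\D$ into $\{|z|>e^{-c}\}$. For $x>0$, the annulus
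\[
 N(x)=\{e^{-c}<|z|<e^{x+2\pi}\}
\]
has area $2\pi(x+c+2\pi)$. Fix a point $z_0$ for which $s=\log|z_0|$ and $t=\log|\phi(z_0)|$ are positive, and set
\[
 \Omega=N(s)\cap\phi^{-1}(N(t)).
\]

\begin{claim}
$\int_\Omega a\,dA\ge2\pi\max(s,t)$.
\end{claim}

Let $\gamma\subset N(s)$ be the circle $\{|z|=e^\sigma\}$, where $0<\sigma<s$. It separates $0$ from $z_0$ and $\infty$. Hence $\phi(\gamma)$ winds around $0$ and meets the segment $[0,\phi(z_0)]$. It also lies in $\{|w|>e^{-c}\}$. So either $\phi(\gamma)$ is contained in $N(t)$, or it crosses the annulus $\{e^t<|w|<e^{t+2\pi}\}\subset N(t)$. In both cases the part of $\phi(\gamma)$ in $N(t)$, which is $\phi(\gamma\cap\Omega)$, has length at least $2\pi$. Integrating over $\sigma$ gives
\[
 2\pi s\le\int_\Omega a\,dA .
\]
Now apply this to the map $\phi^{-1}$ and the point $\phi(z_0)$. Then $s$ and $t$ are exchanged, $\Omega$ becomes $\phi(\Omega)$, and the largest stretch factor at $\phi(z)$ is $1/b(z)$. Thus
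\[
 2\pi t\le\int_{\phi(\Omega)}\frac{dA}{b\circ\phi^{-1}}
 =\int_\Omega\frac{J}{b}\,dA=\int_\Omega a\,dA ,
\]
and the claim is proved.

On the other hand, $\Omega\subset N(s)$ and $\phi(\Omega)\subset N(t)$, so
\[
 \int_\Omega(1+J)\,dA=\acyl(\Omega)+\acyl(\phi(\Omega))\le2\pi(s+t)+4\pi(c+2\pi).
\]
Integrate \eqref{eq:square} over $\Omega$ and insert these two estimates. Since $2\max(s,t)-(s+t)=|s-t|$, the result is
\begin{equation}\label{eq:key}
 2\pi|s-t|+\int_\Omega D(1-b)^2\,dA\;\le\;\int_\Omega(D-1)\,dA+4\pi(c+2\pi).
\end{equation}
The right-hand side exceeds $I(e^{2\pi}|z_0|)$ by at most a constant independent of $z_0$. Dropping the second term on the left proves (a).

For (b), drop the first term instead and let $z_0\to\infty$. Every bounded subset of $\C\setminus\D$ eventually lies in $\Omega$, so $D(1-b)^2$ is integrable over $\C\setminus\D$. As $D$ is bounded and
\[
 J=Db^2\le2D+2D(1-b)^2,
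\]
it follows that $\int_EJ\,dA<\infty$.
\end{proof}

\section{Invariance of order}\label{sec:order}

We first treat equivalences in which $\psi$ is conformal outside a compact set. This covers the general setting of \cite[Proposition~4.1]{ER}, where $S(f)$ need not be finite.

\begin{prop}[Compactly supported dilatation]\label{prop:qc}
Let $f$ and $g$ be non-constant entire functions with $\psi\circ f=g\circ\phi$. Suppose that $\phi$ and $\psi$ are quasiconformal, and that $\psi$ is conformal outside a compact set $K\subset\C\setminus S(f)$. If $f$ has the area property, then $\rho(g)=\rho(f)$ and $g$ has the area property.
\end{prop}

\begin{proof}
Precomposing $g$ with a translation affects neither conclusion, so assume that $\phi(0)=0$. Since $f$ and $g$ are holomorphic, the dilatation $D$ of $\phi$ equals $1$ outside $f^{-1}(K)$. By the area property, the function $I$ in Proposition~\ref{prop:key} is bounded. Part (a) of that proposition shows that $\log|\phi(z)|/\log|z|\to1$.

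The map $\psi$ is conformal near $\infty$, so $|\psi(w)|\asymp|w|$ for large $w$. Therefore $\log_+\log_+|\psi(w)|-\log_+\log_+|w|$ is bounded on $\C$, and
\[
 \rho(g)=\limsup_{z\to\infty}\frac{\log_+\log_+|g(\phi(z))|}{\log|\phi(z)|}
 =\limsup_{z\to\infty}\frac{\log_+\log_+|\psi(f(z))|}{\log|z|}=\rho(f).
\]

Finally, let $L\subset\C\setminus S(g)$ be compact. Being a covering is a topological property, so $\psi^{-1}(L)$ is a compact subset of $\C\setminus S(f)$. By Proposition~\ref{prop:key}(b), the set $g^{-1}(L)=\phi(f^{-1}(\psi^{-1}(L)))$ has finite cylindrical area outside $\D$.
\end{proof}

It remains to see that every equivalence in $\classS$ can be put in this form. We use one standard fact of surface topology \cite[Chapter~4]{FM}: \emph{an orientation-preserving homeomorphism of $\Ch$ fixing a finite set $E$ pointwise is isotopic, relative to $E$, to a finite composition of Dehn twists and their inverses.} Each twist can be taken to be a diffeomorphism supported in a compact annulus disjoint from $E$.

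\begin{lem}[Smooth witnesses]\label{lem:smooth}
Let $f\in\classS$ be topologically equivalent to $g$. Then the equivalence is witnessed by quasiconformal diffeomorphisms $\phi$ and $\psi$, with $\psi$ conformal outside a compact subset of $\C\setminus S(f)$.
\end{lem}

\begin{proof}
Write $\psi_0\circ f=g\circ\phi_0$ and $S=S(f)$. By sliding small discs around the plane, we obtain a compactly supported diffeomorphism $\tau$ that agrees with $\psi_0$ on $S$ and is a translation near each point of $S$. Then $\tau^{-1}\circ\psi_0$ is isotopic relative to $S\cup\{\infty\}$ to a composition $\delta$ of smooth twists. The diffeomorphism $\psi=\tau\circ\delta$ is conformal near $S\cup\{\infty\}$, and so has bounded dilatation. Moreover, there is an isotopy $(h_t)$ relative to $S\cup\{\infty\}$ from $h_0=\id$ to $h_1=\psi_0^{-1}\circ\psi$.

Let $X=\C\setminus f^{-1}(S)$. Lift the homotopies $h_t\circ f$ and $h_t^{-1}\circ f$ through the covering $f\colon X\to\C\setminus S$, starting from the identity of $X$. This gives maps $H_t,H_t'\colon X\to X$, which are mutually inverse by uniqueness of lifts.

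Let $z_0\in f^{-1}(S)$, and let $B$ be a small disc around $z_0$ with $f(z_0)\notin f(\partial B)$. If $z\in X$ is close to $z_0$, the path $t\mapsto h_t(f(z))$ stays close to $f(z_0)$ and so avoids $f(\partial B)$. Its lift $t\mapsto H_t(z)$ therefore stays in $B$. The same holds for $H_t'$. Hence $H_1$ extends to an orientation-preserving homeomorphism of $\C$ fixing $f^{-1}(S)$. For $\phi=\phi_0\circ H_1$, we have
\[
 g\circ\phi=\psi_0\circ f\circ H_1=\psi_0\circ h_1\circ f=\psi\circ f .
\]

On $X$, the map $\phi$ is locally $\psi\circ f$ followed by a holomorphic branch of $g^{-1}$. So it is a diffeomorphism there, with the same bound on its dilatation as $\psi$. It is conformal in a punctured neighbourhood of each point of $f^{-1}(S)$, and hence also at that point, by the removable singularity theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:qc} to the maps provided by Lemma~\ref{lem:smooth}.
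\end{proof}

\section{An explicit counterexample to the area property}\label{sec:example}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Set $m_n=2n^2$ and $P_n=p_1\circ\dots\circ p_n$. Then $P_n(1)=1$ and
\[
 \Lambda_n:=P_n'(1)=\prod_{j=1}^n2m_j=4^n(n!)^2 .
\]
The polynomials in the theorem are $f_n(z)=P_n(1+z/\Lambda_n)$.

\smallskip\noindent\emph{Convergence.}
Each $p_n$ has non-negative Taylor coefficients at $1$, and $p_n(1+z/\Lambda_n)=1+z/\Lambda_{n-1}+\cdots$. So the coefficients of $f_n(z)=1+z+\cdots$ are non-negative and non-decreasing in $n$. The inequality $2x^m-1\le x^{2m}$ gives $P_n(x)\le x^{\Lambda_n}$ for $x\ge1$, and hence $f_n(r)\le e^r$ for $r\ge0$. Thus $f_n$ converges locally uniformly to an entire function $f$ with $|f(z)|\le e^{|z|}$. Since $\deg f_n\to\infty$ and the coefficients do not decrease, $f$ is transcendental.

The same construction with $p_1,\dots,p_n$ omitted gives entire functions $F_n(z)=1+z+\cdots$ with non-negative coefficients, such that $F_n(r)\le e^r$ and
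\[
 f(z)=P_n(F_n(z/\Lambda_n)).
\]
If $u$ is any of the functions $f_n$ or $F_n$, then
\begin{equation}\label{eq:near}
 |u(z)-1-z|\le e^{|z|}-1-|z|\le|z|^2\qquad(|z|\le1).
\end{equation}

\smallskip\noindent\emph{Singular values.}
The only critical value of $p_n$ is $-1$, and $p_n(\pm1)=1$. So the critical values of $f_n$ lie in $\{-1,1\}$. Let $U\subset\C\setminus\{-1,1\}$ be a disc, and suppose that $w_0=f(z_0)\in U$. By Hurwitz's Theorem, for large $n$ there are branches $\beta_n$ of $f_n^{-1}$ on $U$ with $\beta_n(w_0)\to z_0$. These are univalent and omit $0$, so they form a normal family by Koebe's theorems. Any limit is a branch of $f^{-1}$ on $U$ that takes $w_0$ to $z_0$. Hence $S(f)\subset\{-1,1\}$.

\smallskip\noindent\emph{Area.}
For $n\ge2$ the polynomial $P_{n-1}$ is even, so $P_n(x)=P_{n-1}(1-2x^{m_n})$. In other words,
\begin{equation}\label{eq:return}
 f(z)=f_{n-1}\bigl(-2\Lambda_{n-1}F_n(z/\Lambda_n)^{m_n}\bigr).
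\end{equation}
Put $\ell_n=\log(8\Lambda_{n-1})\asymp n\log n$, and consider the rectangle
\[
 Q_n=\Bigl\{\frac{x+iy}{m_n}\colon\ -\ell_n\le x\le-\ell_n+\log2,\ \ |y|\le\ell_n\Bigr\}.
\]
Its Euclidean area is $\asymp\ell_n/m_n^2$. Its points have modulus $\asymp\ell_n/m_n$, which tends to $0$.

By \eqref{eq:near}, the function $\log F_n$ has an inverse $G_n(\xi)=\xi+O(\xi^2)$ on a disc around $0$, where the disc and the implied constant do not depend on $n$. For large $n$ we may therefore define $A_n=\Lambda_nG_n(Q_n)$, and
\[
 \acyl(A_n)=\int_{Q_n}\Bigl|\frac{G_n'(\xi)}{G_n(\xi)}\Bigr|^2\,|d\xi|^2
 \asymp\frac{\ell_n/m_n^2}{(\ell_n/m_n)^2}\asymp\frac1{n\log n}.
\]

Let $z=\Lambda_nG_n(\xi)$ with $\xi=(x+iy)/m_n\in Q_n$. Then $F_n(z/\Lambda_n)=e^\xi$, so in \eqref{eq:return} the polynomial $f_{n-1}$ is evaluated at a point of modulus $2\Lambda_{n-1}e^x\in[1/4,1/2]$. By \eqref{eq:near}, we have $3/16\le|f(z)-1|\le3/4$. Thus $A_n\subset f^{-1}(K)$.

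The points of $A_n$ have modulus $\asymp\Lambda_{n-1}\ell_n$, and $\Lambda_n/\Lambda_{n-1}\to\infty$. So for large $n$ the sets $A_n$ are pairwise disjoint and lie outside $\D$. Since $\sum1/(n\log n)=\infty$, the proof is complete.
\end{proof}

\section{Further comments}\label{sec:comments}

\subsection*{Slowly growing area}
To prove that $\rho(f)=\rho(g)$, we needed only $I(r)=o(\log r)$. So the order of $f\in\classS$ is invariant as soon as
\[
 \acyl\bigl(f^{-1}(K)\cap\{1<|z|<r\}\bigr)=o(\log r)
\]
for each compact $K\subset\C\setminus S(f)$. The radial stretch $\phi(z)=z|z|^{k-1}$, with $k>1$, shows that the factor $1/(2\pi)$ in Proposition~\ref{prop:key}(a) is best possible.

\subsection*{The converse}
For a function with two singular values, the witnessing maps can be chosen affine \cite[Proposition~2.3]{ER}. The order of the function in Theorem~\ref{thm:example} is therefore invariant, and so the area property is not necessary for invariance of order.

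\end{document}
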